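# Independent Transition Paths from a Quantum Computer at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum annealers have been used to sample rare conformational transitions on networks of molecular configurations, but without bounds on the bias, the correlations or the cost. We give a hybrid algorithm for a gate-based quantum computer that controls all three. On any reversible network with $\nu$ nodes and $m$ links, it generates $K$ transition paths of at most $\tau$ steps in time $\tilde O(\sqrt{m(\nu+K\tau)}+K\tau)$, provided $\tau$ is at least the median duration. The joint law of the paths is within $\delta$ of that of independent exact samples. The cost is polylogarithmic in $1/\delta$ and contains no Arrhenius factor. Classical algorithms need $\Omega(m)$ queries for a single path in the worst case, and for $K\tau\gtrsim\nu$ no quantum algorithm improves on ours beyond logarithmic factors. A second algorithm gives a quadratic speedup for short paths on sparse networks, using $\tilde O(\tau)$ working qubits. Both rest on an extension of the Dirichlet principle, which shows that a trial committor that overestimates the reactive flux by a constant factor suffices to produce an independent path every logarithmically many shots.

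## Introduction

A molecule that changes conformation by thermal activation spends almost all of its time waiting. Transition Path Sampling (TPS) avoids simulating this wait by running a Markov chain on reactive trajectories [1]. Each trajectory is derived from the previous one, so the chain can stay in one reaction channel for a long time.

Building on a quantum encoding of the most probable path [2], Ghamari, Hauke, Covino and Faccioli proposed to remove these correlations with a quantum annealer [3]. They reduce the dynamics to a network of $\nu$ configurations and $m$ links, generate trial paths on $\nu+m$ qubits, and apply a classical Metropolis test. The method was demonstrated on alanine dipeptide and later on a protein [4]. Three questions were left open. The Metropolis test of Ref. [3] replaces the annealer's unknown proposal probabilities by a Gaussian fit, so the bias is uncontrolled. Decorrelation is inferred from short runs. Finally, no advantage over classical computation is established.

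The classical competition is strong. On a network, independent transition paths can be generated from the committor [5], which can be computed in nearly linear time [6]. The cost of $K$ paths of $\tau$ steps is then of order $m+K\tau$. Independent paths can also be obtained by shooting from independently drawn points and reweighting [7,8], with an efficiency that depends on the spread of the weights.

Quantum algorithms with proven guarantees address related tasks. Amplifying a rare event directly costs an inverse square root of its probability [9,10], which is still exponential in the barrier. Other algorithms estimate rates [11], sample fixed-time bridges [12], or sample single links from an electric flow [13]. The closest results concern random spanning trees. One tree takes $\tilde O(\sqrt{m\nu})$ time [14], and $K$ trees take $\tilde O(\sqrt{Km\nu})$ queries [15]. A tree contains a transition path with its loops erased [16], so durations and recrossings are lost.

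In this work we settle the three questions for a gate-based quantum computer. We generate $K$ complete, independent transition paths in time

$$
\tilde O\big(\sqrt{m(\nu+K\tau)}+K\tau\big)\qquad\text{or}\qquad \tilde O\big(K\tau\sqrt{md}\big), \tag{1}
$$

where $d$ bounds the number of links per node. On a dense network with $K\tau\sim\nu$, the first bound is $\nu^{3/2}$, against $\nu^2$ classically, and we prove that both exponents are optimal. All results are analytical.

Section I defines the ensemble and derives the inequality and the shooting rule on which the method rests. Section II gives the two quantum algorithms. Section III proves lower bounds on benchmark networks, and Section IV discusses the scope of the results.

## I. Theoretical Setup

### A. Coarse-grained dynamics and its transition path ensemble

Each node $i$ represents a configuration $Q_i$, and each link carries a conductance $c_{ij}=c_{ji}\ge0$. We assume that the links of positive conductance connect the network. The system jumps from $i$ to $j$ with probability $c_{ij}/c_i$, where $c_i=\sum_jc_{ij}$. The sequence of jumps of any finite irreducible Markov process with detailed balance has this form.

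Let $A$ and $B$ be disjoint sets of reactant and product nodes, and call the other nodes interior. A transition path $\mathbf I=(i_0,\dots,i_\ell)$, of length $|\mathbf I|=\ell$, starts in $A$, ends in $B$, and otherwise visits only interior nodes. Among the transitions of a long equilibrium trajectory it occurs with probability

$$
\pi(\mathbf I)=\frac{W(\mathbf I)}{J},\qquad
W(\mathbf I)=\frac{\prod_{k=1}^{\ell}c_{i_{k-1}i_k}}{\prod_{k=1}^{\ell-1}c_{i_k}},\qquad
J=\sum_{\mathbf I}W(\mathbf I). \tag{2}
$$

The normalization $J$ is proportional to the reactive flux.

To connect with Ref. [3], assign a coarse-grained energy $F_i$ to each node and put

$$
c_{ij}=\exp\Big[-C_T\frac{(Q_i-Q_j)^2}{4D\Delta t}-\frac{F_i+F_j}{2k_BT}\Big]. \tag{3}
$$

Here $D$ is the diffusion coefficient, $\Delta t$ the time resolution and $C_T$ the kinetic renormalization constant. For fixed end nodes, Eq. (2) becomes $\pi(\mathbf I)\propto e^{-S(\mathbf I)}$, with $S=\sum_kw_{i_{k-1}i_k}$ and

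$$
w_{ij}=C_T\frac{(Q_i-Q_j)^2}{4D\Delta t}+\frac{V_i+V_j}{2}\Delta t,\qquad V_i\Delta t=\ln c_i+\frac{F_i}{k_BT}. \tag{4}
$$

Up to boundary terms this is the action of Ref. [3], with two differences. The effective potential $V_i$ is fixed by conservation of probability instead of being rescaled phenomenologically. Paths may also revisit nodes, as Langevin trajectories do, whereas the Ising encoding forbids this. Appendix A shows that Eq. (2) covers every symmetric action with a convergent path sum, and that the self-avoiding variant is NP-hard to sample.

As is customary in TPS, we fix a maximum length $\tau$. We write $\pi_\tau$ for $\pi$ conditioned on $|\mathbf I|\le\tau$, and assume only that

$$
\pi(|\mathbf I|\le\tau)\ge\tfrac12. \tag{5}
$$

The *sampling task* is to output $K$ paths whose joint law is within total variation distance $\delta$ of $\pi_\tau^{\otimes K}$. This criterion bounds both bias and correlations. To sample the unrestricted ensemble $\pi$, it suffices to take $\tau=O(t_c\log(K/\delta))$, where $t_c\ge1$ bounds the mean number of steps needed to reach $A\cup B$ from any node (Appendix B).

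### B. An extension of the Dirichlet principle

A *trial function* is any real function $h$ on the nodes with $h=0$ on $A$ and $h=1$ on $B$. Its Dirichlet energy and its quadratic variation along a path are

$$
\mathcal E(h)=\sum_{\{i,j\}}c_{ij}(h_i-h_j)^2,\qquad
\Phi_h(\mathbf I)=\sum_{k=1}^{\ell}(h_{i_k}-h_{i_{k-1}})^2 .
$$

The Dirichlet principle states that $\mathcal E(h)\ge J$, with equality for the committor $q$, the probability of reaching $B$ before $A$ [17]. We need a stronger statement: few transition paths climb from $h=0$ to $h=1$ with small quadratic variation.

**Result 1.** *Let $h$ be a trial function with $\mathcal E(h)\le\kappa J$. For every $\lambda>0$,*

$$
X\equiv\sum_{\mathbf I}W(\mathbf I)\prod_{k=1}^{\ell}\operatorname{sech}\big[\lambda(h_{i_k}-h_{i_{k-1}})\big]\;\le\;\frac{\lambda^2\,\mathcal E(h)}{2(\cosh\lambda-1)}. \tag{6}
$$

*Consequently, for $0<\epsilon\le1/4$,*

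$$
\pi(\Phi_h<\eta)\le\epsilon\qquad\text{when}\qquad \eta=\frac1{4\ln(9\kappa/\epsilon)}. \tag{7}
$$

The limit $\lambda\to0$ of Eq. (6) is the Dirichlet principle. The proof uses the exponential conjugation of Combes and Thomas and of Davies. Related crossing estimates for reversible processes go back to Lyons and Zheng [18].

*Proof.* Merge $A$ into one node $a$ and $B$ into one node $b$, dropping links inside either set and adding the conductances of parallel links. Neither side of Eq. (6) changes. Let $g_{ij}=\operatorname{sech}[\lambda(h_i-h_j)]$, and define a symmetric matrix by $H_{ii}=c_i$ and $H_{ij}=-c_{ij}g_{ij}$. Then

$$
f^{T}Hf=\sum_{\{i,j\}}c_{ij}\big[g_{ij}(f_i-f_j)^2+(1-g_{ij})(f_i^2+f_j^2)\big]. \tag{8}
$$

By connectivity, the interior block $H_{00}$ is positive definite. Let

$$
\Lambda=H_{\partial\partial}-H_{\partial0}H_{00}^{-1}H_{0\partial}
$$

be the Schur complement on $\partial=\{a,b\}$. Expand $H_{00}^{-1}$ in powers of its off-diagonal part. The series converges because $0<g_{ij}\le1$ and the walk is absorbed at $\partial$. In the $ab$ entry, its terms and the direct link enumerate the transition paths, so $\Lambda_{ab}=\Lambda_{ba}=-X$.

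We evaluate $\Lambda$ in two ways. First, $(1,1)\Lambda(1,1)^T$ is the minimum of $f^THf$ subject to $f_a=f_b=1$. Inserting $f\equiv1$ in Eq. (8) and using $1-\operatorname{sech}x\le x^2/2$ gives

$$
\Lambda_{aa}+\Lambda_{bb}-2X\le\lambda^2\mathcal E(h). \tag{9}
$$

Second, let $f$ solve $(Hf)_i=0$ at the interior nodes, with $f_a=1$ and $f_b=e^{-\lambda}$. Put $y_i=e^{\lambda h_i}f_i$ and $z_i=e^{2\lambda h_i}f_i$. Since $z_a=1$ and $z_b=e^{\lambda}$,

$$
z^THf=(1,e^{\lambda})\,\Lambda\,(1,e^{-\lambda})^T=\Lambda_{aa}+\Lambda_{bb}-2X\cosh\lambda. \tag{10}
$$

This quantity is nonnegative, because

$$
z^THf=\sum_ic_iy_i^2-2\sum_{\{i,j\}}c_{ij}g_{ij}\cosh[\lambda(h_i-h_j)]\,y_iy_j=\sum_{\{i,j\}}c_{ij}(y_i-y_j)^2 .
$$

Subtracting Eq. (10) from Eq. (9) proves Eq. (6).

Since $\operatorname{sech}x\ge e^{-x^2/2}$, we have $X\ge Je^{-\lambda^2\eta/2}\,\pi(\Phi_h<\eta)$. Taking $\lambda=1/\eta\ge4$ gives

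$$
\pi(\Phi_h<\eta)\le\frac{\kappa\lambda^2e^{-\lambda/2}}{(1-e^{-\lambda})^2}\le9\kappa e^{-\lambda/4}=\epsilon,
$$

where we used $\lambda^2e^{-\lambda/4}\le64/e^2$. ∎

### C. Shooting without a Markov chain of paths

Choose link weights $\varphi_{ij}=\varphi_{ji}\ge0$, a normalization $Z\ge\sum_{\{i,j\}}c_{ij}\varphi_{ij}$ and a threshold $\theta>0$. Write $\Phi(\mathbf I)=\sum_k\varphi_{i_{k-1}i_k}$. A *shot* has three steps.

1. Draw a link with probability $c_{ij}\varphi_{ij}/Z$. With any remaining probability, fail.
2. Run independent unbiased walks from its two ends until each is in $A\cup B$. Fail as soon as the total length, including the link, exceeds $\tau$.
3. If one walk ends in $A$ and the other in $B$, join them into a path $\mathbf I$ from $A$ to $B$ and accept it with probability $\min[1,\theta/\Phi(\mathbf I)]$. Otherwise fail.

The factor $1/\Phi$ is the reweighting of Refs. [7,8], used here as a rejection rule.

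Fix a transition path with $|\mathbf I|\le\tau$. The probability of building it from its $k$-th link is

$$
\frac{c_{i_{k-1}i_k}\varphi_{i_{k-1}i_k}}{Z}\prod_{j=1}^{k-1}\frac{c_{i_ji_{j-1}}}{c_{i_j}}\prod_{j=k}^{\ell-1}\frac{c_{i_ji_{j+1}}}{c_{i_j}}=\frac{W(\mathbf I)\,\varphi_{i_{k-1}i_k}}{Z}.
$$

These events are disjoint for different $k$. Summing over $k$ and including step 3,

$$
\Pr(\text{the shot returns }\mathbf I)=\frac JZ\,\pi(\mathbf I)\min[\Phi(\mathbf I),\theta]. \tag{11}
$$

Let $\alpha$ be the total acceptance probability and $\rho$ the law of an accepted path. If $\pi(\Phi<\theta)\le\epsilon\le1/4$, then

$$
\alpha\ge\frac{J\theta}{4Z},\qquad \|\rho-\pi_\tau\|_{\rm TV}\le2\epsilon. \tag{12}
$$

The first bound holds because, by Eq. (5), paths with $|\mathbf I|\le\tau$ and $\Phi\ge\theta$ have probability at least $1/4$. For the second, $\rho$ is obtained by multiplying $\pi_\tau$ by $\min(1,\Phi/\theta)$ and normalizing. Hence $\rho\ge\pi_\tau$ wherever $\Phi\ge\theta$, and the distance is at most $\pi_\tau(\Phi<\theta)\le2\epsilon$.

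Now take $\varphi_{ij}=(h_i-h_j)^2$, $Z=\mathcal E(h)$ and $\theta=\eta$. By Eqs. (7) and (12), the mean number of shots per independent path is at most

$$
16\,\kappa\ln(9\kappa/\epsilon), \tag{13}
$$

whatever the barrier, the path length or the number of channels. The elementary bound $\Phi_h\ge1/\tau$ would give $O(\kappa\tau)$ instead.

For $h=q$, the shooting distribution is the electric flow distribution of Ref. [13], the network analogue of the transition state distribution of Ref. [19]. Equation (13) shows that $h$ need not be close to $q$. This contrasts with dynamics driven by an approximate committor, whose error changes the path law [20]. A crude trial function suffices here, and a quantum computer can find one without reading the whole network.

## II. Transition Path Sampling with a Quantum Computer

### A. Computational model

We use the model of Refs. [14,21]. An oracle, which can be queried in superposition, returns the degree of a node, its membership in $A$ or $B$, or a link with its conductance. Links can be addressed by their position in a global list or in the list of a node. For Eq. (3), a query amounts to evaluating one distance.

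Time counts queries, gates, classical operations and accesses to a classical memory that can be read in superposition (QRAM). The symbol $\tilde O$ hides factors polynomial in $\log(\nu K\tau/\delta)$ and in the bit length of the conductances. Energy barriers enter only through this bit length, which grows linearly with them.

We use four known subroutines.

* **(Q1)** Suppose a circuit accepts with probability $\alpha$. With $\tilde O(\beta^{-1/2})$ uses of it and its inverse, one can distinguish $\alpha\ge2\beta$ from $\alpha\le\beta$. If $\alpha\ge\beta$, the same cost suffices to sample its output conditioned on acceptance [9].
* **(Q2)** Given $n$ nonnegative weights, one can draw an index with probability proportional to its weight, or estimate their sum within a factor 2, in time $\tilde O(\sqrt n)$ and without QRAM [9,22].
* **(Q3)** One can draw $k$ such indices independently in time $\tilde O(\sqrt{kn}+k)$ [23]. That reference counts queries. Storing the $k$ largest weights and their partial sums in QRAM makes the overhead per query polylogarithmic (see also Ref. [14]).
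* **(Q4)** In time $\tilde O(\sqrt{m\nu})$ one can construct, with probability at least $2/3$, a network of $\tilde O(\nu)$ links whose Dirichlet energy obeys $\frac12\mathcal E(f)\le\tilde{\mathcal E}(f)\le\frac32\mathcal E(f)$ for all $f$ [21].

The errors of (Q1)–(Q3), including rounding, can be reduced to any $\delta'$ with an overhead polylogarithmic in $1/\delta'$. Below we set $\epsilon=\delta/(4K)$, so that the bias in Eq. (12) contributes at most $\delta/2$ over $K$ paths.

### B. Sampling an ensemble of paths

**Result 2.** *The sampling task can be solved in quantum time $\tilde O\big(\sqrt{m(\nu+K\tau)}+K\tau\big)$.*

*Proof.* The algorithm has three stages.

*Trial function.* Apply (Q4), merge $A$ and $B$ into nodes $a$ and $b$, and let $\tilde L$ be the Laplacian of the resulting sparse network. Write $\|f\|^2=\tilde{\mathcal E}(f)$. Let $x$ solve $\tilde Lx=e_b-e_a$, so that the minimum of $\tilde{\mathcal E}$ over trial functions is $\|x\|^{-2}$. A classical solver returns $x'$ with $\|x'-x\|\le\|x\|/10$ in time $\tilde O(\nu)$ [6]. Then

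$$
x'_b-x'_a=x'^T\tilde Lx\ge0.9\|x\|^2,\qquad \|x'\|\le1.1\|x\|.
$$

The trial function $h=(x'-x'_a)/(x'_b-x'_a)$ therefore has $\tilde{\mathcal E}(h)\le2\|x\|^{-2}$, and

$$
\mathcal E(h)\le2\tilde{\mathcal E}(h)\le4\tilde{\mathcal E}(q)\le6J .
$$

Repeat this construction $O(\log(2/\delta))$ times, estimate each $\mathcal E(h)$ with (Q2), and keep the function with the smallest estimate. Except with probability $\delta/8$, it satisfies $\mathcal E(h)\le24J$. Store it in QRAM. This stage costs $\tilde O(\sqrt{m\nu})$.

*Shooting links.* Take $\theta=\eta$ from Eq. (7) with $\kappa=24$, so that $\alpha\ge\eta/96$. Use (Q3) to draw

$$
N=\Big\lceil\frac{96}{\eta}\Big(2K+8\ln\frac4\delta\Big)\Big\rceil=\tilde O(K)
$$

independent links with weights $c_{ij}(h_i-h_j)^2$. This costs $\tilde O(\sqrt{mK}+K)$. By the Chernoff bound, $N$ shots give at least $K$ accepted paths except with probability $\delta/4$.

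*Walks.* Each interior node $i$ keeps a stack of independent jumps, drawn by (Q3) from its $d_i$ links. When a walk finds the stack empty, the stack is refilled, with successive batch sizes $1,2,4,\dots$. Each stored jump is used at most once, so the walks are independent and have the correct law. This is the stack representation used in Ref. [16].

If $n_i$ jumps are consumed at node $i$, fewer than $2n_i+1$ are drawn, at a cost $\tilde O(\sqrt{n_id_i}+n_i)$. Since $\sum_in_i\le N\tau$ and $\sum_id_i\le2m$, the Cauchy–Schwarz inequality gives

$$
\sum_i\big(\sqrt{n_id_i}+n_i\big)\le\sqrt{2mN\tau}+N\tau .
$$

The acceptance tests are classical and cost $\tilde O(N\tau)$. We output the first $K$ accepted paths.

We choose the accuracy of (Q3) so that all its calls together contribute an error $\delta/8$. The total error is at most $\delta/2+\delta/4+\delta/8+\delta/8=\delta$, and the costs add up to the stated bound. ∎

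### C. Sampling a few paths with few qubits

When $m\sim\nu$, the first stage above costs as much as reading the network. It can be skipped, because Result 1 can be applied to the committor without computing it.

**Result 3.** *If each interior node has at most $d$ links, the sampling task can be solved in quantum time $\tilde O(K\tau\sqrt{md})$. Apart from the oracle, the algorithm uses $\tilde O(\tau)$ qubits and no QRAM.*

*Proof.* Shoot from a uniformly random link, and fail if its conductance is zero. This corresponds to $\varphi_{ij}=1/c_{ij}$ and $Z=m$, so that $\Phi(\mathbf I)$ is the series resistance of the path. Every link satisfies $c_{ij}(q_i-q_j)^2\le\mathcal E(q)=J$, and hence $\Phi\ge\Phi_q/J$. Take $\eta$ from Eq. (7) with $\kappa=1$. Then Eq. (12) holds for every $\theta\le\eta/J$. In particular,

$$
\alpha(\eta/J)\ge\alpha_0\equiv\frac{\eta}{4m}.
$$

With (Q2) for the jumps and measurements deferred, a shot is a circuit of cost $\tilde O(\tau\sqrt d)$ on $\tilde O(\tau)$ qubits.

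We must choose $\theta$ without knowing $J$. Let $c_{\min}$ and $c_{\max}$ be the extreme positive values allowed by the bit length, so that $c_{\min}/\nu\le J\le mc_{\max}$. Start from $\theta=\eta/(mc_{\max})$. Use (Q1) to stop if $\alpha(\theta)\ge\alpha_0/2$ and to double $\theta$ if $\alpha(\theta)\le\alpha_0/4$. Either decision is allowed in between.

By Eq. (11), $\alpha(\theta)$ is nondecreasing and $\alpha(2\theta)\le2\alpha(\theta)$. Whenever we double, we thus have $\alpha(2\theta)<\alpha_0$, which implies $2\theta<\eta/J$. The search therefore stops after $\tilde O(1)$ rounds, at a value $\theta\le\eta/J$ with $\alpha(\theta)>\alpha_0/4$.

Each path is now obtained from (Q1) with $\tilde O(\sqrt m)$ uses of the shot circuit. Given $\theta$, the $K$ paths are independent and each is within $2\epsilon$ of $\pi_\tau$. An error $\delta'$ per jump changes the accepted law by $O(\tau\delta'/\alpha_0)$. An inverse polynomial $\delta'$ therefore keeps all subroutine errors below $\delta/2$ in total. ∎

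## III. Application to Benchmark Networks

We now compare Eq. (1) with what any algorithm can achieve. Our benchmarks are built on a fixed $d_0$-regular bipartite graph with sides $U$ and $U'$ of $n$ nodes each, for any $1\le d_0\le n$. They have $\nu=\Theta(n)$ and $m=\Theta(nd_0)$, so they cover all densities. Each link between $U$ and $U'$ is either *open* (conductance 1) or *closed* (conductance 0). Only these bits are unknown.

**Result 4.** *Let $\delta\le1/200$. In the worst case over these networks, all of which satisfy Eq. (5):*

*(a) For any $K\ge1$ and $\tau\ge3$, the sampling task requires $\Omega(m)$ classical queries and $\Omega(\sqrt m)$ quantum queries.*

*(b) For $\tau\ge30$ and $K\tau\ge30\nu$, it requires $\Omega\big(\min(m,\sqrt{mK\tau})/\log m\big)$ quantum queries and $\Omega(K\tau)$ time.*

For part (a), link a reactant node $a$ to all of $U$ and a product node $b$ to all of $U'$, with unit conductances. Open exactly one link $\{u,v\}$. A transition path goes from $a$ to $u$, crosses this link $2j+1$ times and ends at $b$, with weight proportional to $4^{-j}$. It has length 3 with probability $3/4$, so Eq. (5) holds. Any sampled path locates the open link among $nd_0\ge m/3$ candidates. This is unstructured search, which takes $\Omega(m)$ classical and $\Omega(\sqrt m)$ quantum queries [24]. Part (b) is proved in Appendix C.

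Part (b) shows that Result 2 is optimal up to logarithmic factors when $\tau\ge30$ and $K\tau\ge30\nu$. Part (a) shows that the dependence on $m$ in Result 3 is optimal at bounded $d$, $\tau$ and $K$.

Under a standard hypothesis, the classical obstruction persists when the coordinates in Eq. (3) are given explicitly. Let $A$ and $B$ each consist of $\nu/2$ binary vectors of dimension $O(\log\nu)$. Link all pairs, and set $F_i=0$ and $C_T/(4D\Delta t)=3\ln\nu$. A transition path is then a closest pair between $A$ and $B$ with probability at least $1-1/\nu$. The randomized strong exponential time hypothesis excludes finding such a pair in time $O(\nu^{2-\gamma})$ for any fixed $\gamma>0$ [25]. With the coordinates in QRAM, Result 2 takes time $\tilde O(\nu^{3/2})$ on every network of the form (3) in such dimensions, as long as $K\tau=O(\nu)$.

## IV. Conclusions

We have shown that a quantum computer can generate independent transition paths, with controlled error, at a cost below that of any classical algorithm in the query model. No collective variable is supplied, and the walks follow the unbiased dynamics. To our knowledge, this is the first quantum algorithm for the transition path ensemble with a matching lower bound.

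| Method | Output | Cost |
|---|---|---|
| Annealer with Metropolis test [3,4] | Markov chain of paths | no proven bound |
| Classical committor [5,6] | $K$ independent paths | about $m+K\tau$ |
| Quantum spanning trees [14,15] | $K$ loop-erased paths | $\tilde O(\sqrt{Km\nu})$ queries |
| Result 2 | $K$ independent paths | $\tilde O(\sqrt{m(\nu+K\tau)}+K\tau)$ |
| Result 3 | $K$ independent paths | $\tilde O(K\tau\sqrt{md})$ |

For $\tau\le\nu$, Result 2 improves on the spanning tree query bound by a factor of order $\sqrt{\min(K,\nu/\tau)}$, and it returns complete paths. Result 3 replaces the $\nu+m$ qubits of the Ising encoding by $\tilde O(\tau)$ working qubits and an oracle. Equation (13) also applies to purely classical shooting on a network.

These results have limits. Unlike the scheme of Ref. [3], ours does not run on existing annealers. It needs fault-tolerant gates and fast coherent access to the network, and its polynomial advantage would be lost if that access were expensive. The guarantees refer to the network dynamics and do not cover the exploration cost or the coarse-graining error. Long-lived intermediates increase $\tau$. Finally, for $1\ll K\tau\ll\nu$ we have not determined the optimal cost.

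## Appendix A: Relation to other path ensembles

*General symmetric actions.* Let $A=\{a\}$ and $B=\{b\}$, and let $w_{ij}=w_{ji}$ be any weights for which $\sum_{\mathbf I}e^{-S(\mathbf I)}$ converges. Discard nodes that lie on no transition path. The interior block of the matrix $e^{-w_{ij}}$ then has spectral radius below 1. Hence the equations $\psi_i=\sum_je^{-w_{ij}}\psi_j$ at interior nodes, with $\psi_a=\psi_b=1$, have a positive solution. The conductances $c_{ij}=\psi_ie^{-w_{ij}}\psi_j$ give $c_i=\psi_i^2$ at interior nodes, and so $W(\mathbf I)=e^{-S(\mathbf I)}$. Our cost bounds assume that the input is given as conductances, as in Eq. (3). They do not include this conversion.

*Self-avoiding paths.* The following adapts an argument of Jerrum, Valiant and Vazirani [26]. Take a connected graph with $n\ge2$ nodes, including $a$ and $b$. Replace each link by $n^2$ units in series, each made of 15 parallel two-link routes, and set all $w_{ij}=1$. A self-avoiding path of $j$ links in the original graph corresponds to self-avoiding paths of total weight $\xi^j$, where

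$$
\xi=(15/e^2)^{n^2}>2^{n^2}\ge3n^n .
$$

There are at most $n^n$ original paths, so the longest ones carry at least $3/4$ of the weight. A sample thus decides whether a Hamiltonian path joins $a$ and $b$. Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, no quantum algorithm samples the self-avoiding ensemble in polynomial time on all networks.

## Appendix B: Removing the maximum length

Consider a shot with $\varphi_{ij}=(q_i-q_j)^2$, $Z=J$ and no length limit. Before the acceptance test, it builds $\mathbf I$ with probability $\pi(\mathbf I)\Phi_q(\mathbf I)$.

By Markov's inequality and the Markov property, each of its two walks lasts more than $j\lceil2t_c\rceil$ steps with probability at most $2^{-j}$. For $\tau=2j\lceil2t_c\rceil+1$ it follows that

$$
\eta\;\pi(|\mathbf I|>\tau,\ \Phi_q\ge\eta)\le2^{1-j}.
$$

Use Eq. (7) with $\kappa=1$, and take $j=\lceil\log_2(2/(\eta\epsilon))\rceil$. Then $\pi(|\mathbf I|>\tau)\le2\epsilon$. For $\epsilon=\delta/(4K)$, Eq. (5) holds and $\pi_\tau^{\otimes K}$ is within $\delta/2$ of $\pi^{\otimes K}$, with $\tau=O(t_c\log(K/\delta))$.

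## Appendix C: Proof of Result 4(b)

*The network.* Define

$$
s=\lfloor\tau/30\rfloor,\qquad r=\min(d_0,\lfloor Ks/n\rfloor),\qquad t=nr,\qquad k=\lfloor d_0/r\rfloor .
$$

The network has $\nu=2n+3$ nodes. Since $s\ge\tau/60$ and $K\tau\ge60n$, we have $r\ge1$. Moreover $t\le Ks$, $t=\Omega(\min(m,K\tau))$ and $tk=\Omega(m)$.

At each node of $U$, fix $r$ disjoint blocks of $k$ links. At most one link is open in each of these $t$ blocks, and all other links between $U$ and $U'$ are closed. Add a hub $o$, linked to every node of $U\cup U'$ with conductance $r$, and to each of $a$ and $b$ with conductance $t/s$.

A transition path steps from $a$ to $o$, makes $G$ independent excursions from $o$, and steps to $b$. Here $\Pr(G\ge j)=[s/(s+1)]^j$, so $G$ has mean $s$.

From $U$ the walk jumps to $o$ with probability at least $1/2$. From $U'$ it jumps to $o$ or to $U$. The mean time to return to $o$ is therefore at most 3 from $U$ and at most 4 from $U'$, and an excursion has mean length at most 5. A path has mean length at most $2+5s\le7s$. Thus $\pi(|\mathbf I|>\tau)\le7/30$, and Eq. (5) holds.

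Also $\pi_\tau(|\mathbf I|\ge s)\ge1/e-7/30>0.13$. Writing the output therefore takes time $\Omega(K\tau)$.

*Samples reveal the open links.* Fix an open link $\{u,v\}$ with $u\in U$. An excursion begins with $o\to u\to v$ with probability $p=1/(2nc_u)$, which lies in $[1/(4t),1/(2t)]$. For $1\le j\le j_0\equiv\min(s,t)$, let $E_j$ be the event that the $j$-th excursion exists and is the first to begin this way. These events are disjoint, and

$$
\pi(E_j)=\Big(\frac{s}{s+1}\Big)^j(1-p)^{j-1}p\ge\frac1e\cdot\frac12\cdot\frac1{4t}.
$$

Given $E_j$, each earlier excursion has mean length at most 10, because it is conditioned on an event of probability at least $1/2$. The $j$-th has mean length at most 6, and the later ones have total mean length at most $5s$. The conditional mean of $|\mathbf I|$ is thus at most

$$
2+10(s-1)+6+5s\le\tau/2 ,
$$

and $|\mathbf I|\le\tau$ holds with conditional probability at least $1/2$.

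A sample of $\pi_\tau$ therefore contains the link with probability at least $j_0/(16et)\ge j_0/(44t)$. Since $Kj_0\ge t$, at least one of $K$ independent samples contains it with probability at least $1-e^{-1/44}>1/50$.

In one run of a sampler with error $\delta\le1/200$, each open link thus appears with probability at least $3/200$, and each closed link with probability at most $1/200$. By Hoeffding's inequality, the frequencies in $O(\log m)$ runs identify all open links with probability at least $2/3$, with no further queries.

*Identifying the open links is costly.* We use Ambainis's adversary bound in the following form [27]. Suppose every input in a set $\mathcal X$ differs in exactly one bit from at least $\mu$ inputs in a set $\mathcal Y$, and every input in $\mathcal Y$ differs in exactly one bit from at least $\mu'$ inputs in $\mathcal X$. Then distinguishing $\mathcal X$ from $\mathcal Y$ with bounded error takes $\Omega(\sqrt{\mu\mu'})$ quantum queries.

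Let $\mathcal X$ and $\mathcal Y$ be the admissible inputs with $\lfloor t/2\rfloor$ and $\lfloor t/2\rfloor+1$ open links. Then $\mu\ge tk/2$ and $\mu'\ge t/2$. The $O(\log m)$ runs together must make

$$
\Omega\big(\sqrt{t\cdot tk}\big)=\Omega\big(\min(m,\sqrt{mK\tau})\big)
$$

queries, which proves the claim. ∎
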